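\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\WW}{{\mathcal W}}
\newcommand{\U}{{\mathcal U}_E}
\newcommand{\eps}{\epsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title[Forcing without twist]{Orbit planes and forcing in second order Lagrangian dynamics without twist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ghrist, Van den Berg and Vandervorst proved that in a dissipative second order Lagrangian twist system one non-simple closed characteristic forces infinitely many. They conjectured that the twist hypothesis is superfluous. In the first part of this paper we replace it by explicit growth conditions on the Lagrangian. We also sharpen the conclusion: a closed characteristic with $p\ge2$ maxima forces closed characteristics with exactly $n$ maxima for every $n\ge p$. The sharper conclusion holds for all dissipative twist systems as well.

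In the second part we show that the conjecture is false without growth conditions, even for $L=\frac12u_{xx}^2+K(u,u_x)$ on a compact interval component.
\end{abstract}
\maketitle

\section{Prelude}\label{prelude}

A periodic orbit of an orientation preserving homeomorphism of the plane must turn around some fixed point. If the map preserves area, and if something else turns at a different rate, then the Poincar\'e--Birkhoff theorem produces infinitely many periodic orbits.

This paper applies that principle to conservative fourth order equations. Their energy manifolds are non-compact, and orbits may leave a surface of section without returning, so there is in general no plane map at hand. We construct one by replacing the section with a space of orbits. The orbits that leave then supply the second rate of rotation.

\subsection{Second order Lagrangian dynamics}
Throughout, $L=L(u,v,w)$ belongs to $C^2(\R^3)$ and satisfies $L_{ww}\ge\delta>0$. We write $v=u_x$ and $w=u_{xx}$. The stationary points of
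\[
J_E[u]=\int_0^\tau\bigl(L(u,u_x,u_{xx})+E\bigr)\,dx,
\]
with $\tau$ free, solve the Euler--Lagrange equation and have energy $E$:
\[
\frac{d^2}{dx^2}L_w-\frac{d}{dx}L_v+L_u=0,\qquad
\Bigl(L_v-\frac{d}{dx}L_w\Bigr)v+L_ww-L=E.
\]
Set $P(u)=L(u,0,0)+E$. The extrema of such solutions lie in $\U=\{P\ge0\}$, whose components $I_E$ are the {\em interval components}. The energy $E$ is {\em regular} if all zeros of $P$ are simple.

A {\em closed characteristic} is a non-constant periodic solution of energy $E$, taken up to translation in $x$. Suppose that $E$ is regular and that the solution takes its values in $I_E$. Its critical points are then nondegenerate (\S\ref{flow}), and we call the number of maxima in a minimal period its {\em order}. Up to sign, this is the turning number of the plane curve $(u,u_x)$. The curve is therefore {\em simple} precisely when the order is one, and curves of different orders are not regularly homotopic.

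The forcing theorem of Ghrist, Van den Berg and Vandervorst \cite[Theorem 1]{GVV} concerns {\em twist systems}. In these, any two points of $I_E$ are joined by a minimizing monotone lap that depends smoothly on its endpoints. If $I_E$ is unbounded, the system must also be {\em dissipative}, a condition expressed through the action of these laps. The theorem says that, at a regular energy, one non-simple closed characteristic in $I_E$ forces infinitely many closed characteristics. In \cite[\S11.1, item 8]{GVV} the authors conjecture that their forcing results hold for all second order Lagrangians.

\subsection{Forcing without twist}
We use two growth conditions.
\begin{enumerate}
\item[{\bf (G1)}] For each compact $Q\subset\R^2$ there is a constant $C$ such that $|L_u|\le C(1+|wL_w-L|)$ on $Q\times\R$.
\item[{\bf (G2)}] There are $c,C>0$, $s\ge2$ and $0\le r<4s/(s+2)$ such that
\[
L(u,v,w)\ge c\,(w^2+|u|^s)-C(1+|v|^r)\quad\text{on }I_E\times\R^2 .
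\]
\end{enumerate}
Condition (G1) holds for every $L=\frac12w^2+K(u,v)$, and more generally whenever $|L_u|\le C(1+w^2)$ locally in $(u,v)$. For compact $I_E$, condition (G2) says only that $L\ge cw^2-C(1+|v|^r)$ for some $r<4$.

\begin{theorem}\label{main}
Let $E$ be a regular energy and $I_E$ an interval component. Assume that either
\begin{enumerate}
\item[(i)] $L$ satisfies {\rm(G1)} and {\rm(G2)}, or
\item[(ii)] the system is a dissipative twist system on $I_E$.
\end{enumerate}
Suppose there is a closed characteristic in $I_E$ of order $p\ge2$. Then there is a simple closed characteristic in $I_E$, and for every reduced fraction $m/n\in(0,1/p)$ there is one of order $n$. Different fractions give different closed characteristics.

In particular, every order $n\ge p$ occurs, and at least $\bigl(\frac{3}{\pi^2p}-o(1)\bigr)N^2$ closed characteristics have order at most $N$.
\end{theorem}

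In case (ii), as in \cite[\S8.2]{GVV}, closed characteristics are understood to consist of the minimizing laps. Case (i) assumes nothing about uniqueness of laps or nondegeneracy of orbits. It covers, for instance,
\[
u_{xxxx}-\beta u_{xx}+F'(u)=0
\]
for every $\beta\in\R$ and $F\in C^2$, provided that $I_E$ is compact or that $F\ge c|u|^s-C$ with $s>2$. This includes both the Swift--Hohenberg and the extended Fisher--Kolmogorov equations, for all parameter values. An arbitrary bounded $C^2$ function of $(u,u_x)$ may be added to these Lagrangians.

\subsection{The role of the growth conditions}
No dissipativity is involved when $I_E$ is compact, so there the conjecture predicts forcing with no further hypothesis. This is false.

\begin{theorem}\label{wild}
There is a $K\in C^\infty(\R^2)$ such that $L=\frac12w^2+K(u,v)$ has a regular energy $E$ for which $\U$ is a compact interval and there are exactly two closed characteristics. They are hyperbolic, of orders one and two.
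\end{theorem}

Nor can equality be allowed in the restriction on the exponents.

\begin{theorem}\label{border}
There is a smooth $L$, satisfying {\rm(G1)} and the inequality in {\rm(G2)} with $s=r=2$, which has a regular energy $E$ with $I_E=\R$ and exactly two closed characteristics. They are hyperbolic, of orders one and two.
\end{theorem}

\subsection{History and outline}
Twist systems were introduced by Van den Berg and Vandervorst \cite{VV}. The proof in \cite{GVV} uses a Conley index for discretized braids. It already yields a family of solutions indexed by rational numbers, with orders that are multiples of $p$. That theory was extended to improper braid classes in \cite{BKV}, again for twist systems.

Without twist, the earlier results known to us concern simple closed characteristics. Kalies and Vandervorst \cite{KV} bound their number from below by the second Betti number of the energy manifold, under a subquartic condition on which (G2) is modelled. Adams, Kalies and Vandervorst \cite{AKV} develop a local twist property and a curve evolution aimed at the general problem.

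We use neither braids nor curve shortening. The topological input consists of a theorem of Le Calvez \cite{LC08} and the Poincar\'e--Birkhoff theorem in the form due to Franks and Le Calvez \cite{Fr,LC05,Wa}; \S\ref{plane} only combines these. The use of convexity to obtain a Hausdorff space of orbits goes back at least to Duistermaat and H\"ormander \cite[\S6.4]{DH}. Barriers obtained by minimization are a classical tool for geodesics on surfaces.

In \S\ref{orbit} we prove a forcing theorem inside any convex region of the $(u,u_x)$-plane of a certain shape. In \S\ref{cells} we construct such regions, which gives case (i) of Theorem~\ref{main}. Case (ii) is proved in \S\ref{twist}, and Theorems~\ref{wild} and \ref{border} in \S\ref{examples}. Open questions are collected in \S\ref{postlude}.

\section{Plane maps with an escaping path}\label{plane}

We quote two results.

\begin{theorem}[\cite{LC08}]\label{link}
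Let $f$ be an orientation preserving homeomorphism of $\R^2$ with a periodic point of minimal period $p\ge2$. Then $f$ has a fixed point $z$ such that the rotation number of the periodic point in the annulus $\R^2\setminus\{z\}$ is non-zero in $\R/\Z$.
\end{theorem}

\begin{theorem}[\cite{LC05}; see also \cite{Fr,Wa}]\label{PB}
Let $f$ be a homeomorphism of the open annulus, isotopic to the identity, such that every essential simple closed curve meets its image. Suppose that, for some lift, two periodic points have rotation numbers $\rho_1<\rho_2$. Then every reduced fraction $m/n\in(\rho_1,\rho_2)$ is the rotation number of a periodic point of minimal period $n$.
\end{theorem}

A point {\em escapes} under a plane homeomorphism $f$ if it has a neighborhood $U$ such that each compact set meets $f^n(U)$ for only finitely many $n\in\Z$. The escaping points form an open invariant set $\WW$, and every compact subset of $\WW$ has the property required of $U$. An {\em escaping path} is a path in $\WW$ from some point $y$ to $f(y)$.

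\begin{proposition}\label{planar}
Let $f$ be an orientation preserving homeomorphism of $\R^2$ which preserves a Borel measure that is finite on compact sets and positive on non-empty open sets. Suppose $f$ has an escaping path and a periodic point of minimal period $p\ge2$. Then $f$ has a fixed point, and an orbit of minimal period $n$ for each reduced fraction $m/n\in(0,1/p)$. Different fractions give different orbits.
\end{proposition}

\begin{proof}
Let $\Delta$ be a closed disc with $\partial\Delta\subset\WW$, and let $\Delta'$ be any closed disc containing $\Delta$ in its interior. For large $|n|$ the curve $f^n(\partial\Delta)$ misses $\Delta'$. Since $\Delta'$ has larger measure than $f^n(\Delta)$, it lies outside that curve. Hence $\Delta\subset\WW$, and the components of $\WW$ are simply connected.

The component $\WW_0$ containing the escaping path is invariant, and $f$ generates a free and proper action on it. The quotient is an orientable surface with fundamental group $\Z$, that is, an annulus. Its core circle lifts to an invariant line, which is properly embedded in $\R^2$ because compact subsets of $\WW$ escape. Having no fixed point on this line, $f$ preserves its orientation, and hence each of its sides.

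Take the side containing the periodic point, and identify its closure in $\R^2\cup\{\infty\}$ with the closed unit disc $\D$. Then $f$ acts on $\D$, and the only periodic point on $\partial\D$ is the fixed point $z_\infty$ corresponding to $\infty$. Let $z$ be the fixed point that Theorem~\ref{link} provides in the open disc. Extend $f|_\D$ to $\C$ by
\[
\hat f(\zeta)=|\zeta|\,f(\zeta/|\zeta|),\qquad|\zeta|\ge1 .
\]

Suppose an essential simple closed curve in $\C\setminus\{z\}$, bounding a closed disc $\Delta$, misses its image. Then one of $\Delta$, $\hat f(\Delta)$ lies in the interior of the other. If $\Delta\subset\operatorname{int}\D$, this contradicts invariance of the measure. Otherwise $|\zeta|$ has the same maximum on both discs, which is again a contradiction. So Theorem~\ref{PB} applies to $\hat f$ on $\C\setminus\{z\}$.

Choose the lift for which $z_\infty$ has rotation number $0$. The given periodic point has rotation number $k/p$ with $k\ne0$. For each reduced $m/n\in(0,1/p)$ we obtain an orbit of minimal period $n$ and rotation number $\operatorname{sign}(k)\,m/n$. It lies in $\operatorname{int}\D$, since all other periodic points of $\hat f$ are fixed.
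\end{proof}

\section{The orbit plane of a convex cell}\label{orbit}

In \S\ref{orbit}--\S\ref{twist} the energy $E$ is regular. In particular $P>0$ in the interior of $I_E$.

\subsection{The Hamiltonian flow}\label{flow}
Put $p_v=L_w$ and $p_u=L_v-\frac d{dx}L_w$. The Legendre transform
\[
h(u,v,p_v)=\max_w\,(p_vw-L)=wL_w-L
\]
is of class $C^2$. The Hamiltonian $H=p_uv+h$ generates the equations
\[
u'=v,\qquad v'=h_{p_v}=w,\qquad p_u'=L_u,\qquad p_v'=L_v-p_u .
\]
The energy manifold $M=\{H=E\}$ is given by
\begin{equation}\label{energy}
p_uv+\int_0^w\sigma L_{ww}(u,v,\sigma)\,d\sigma=L(u,v,0)+E .
\end{equation}
By regularity $M$ contains no rest points, so it is a $3$-manifold with a nonsingular local $C^1$ flow $\varphi^x$. The restriction to $M$ of $\omega=dp_u\wedge du+dp_v\wedge dv$ is invariant, and its kernel is the flow direction. Let $\pi:M\to\R^2$ be the projection to $(u,v)$. A subset of $M$ lies {\em over} $Q$ if $\pi$ maps it into $Q$.

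By \eqref{energy}, at a point with $v=0$ one has $w=0$ if and only if $P(u)=0$. For an endpoint $b$ of $I_E$, the {\em vertex} $z_b\in M$ is the point with $u=b$, $v=w=0$ and $p_u=L_v(b,0,0)$.

\begin{lemma}\label{endpoint}
Let $b$ be an endpoint of $I_E$. An orbit on $M$ with $u(0)=b$ has $u(x)\notin I_E$ for some $x$ arbitrarily close to $0$. For the orbit of $z_b$ this holds for all small $x\ne0$.
\end{lemma}

\begin{proof}
We may assume $v(0)=0$, so that $w(0)=0$. Differentiating $p_v=L_w$ gives
\[
L_{ww}w'=L_v-p_u-L_{uw}v-L_{vw}w .
\]
Away from the vertex $w'(0)\neq0$, and $u-b$ changes sign. At the vertex $u-b$, $v$ and $w$ are $o(x)$, while $p_u'(0)=P'(b)$. Hence $L_{ww}w'=-P'(b)x+o(x)$, and $u-b$ has the sign of $-P'(b)$ for small $x\neq0$.
\end{proof}

Thus a closed characteristic in $I_E$ stays in the interior of $I_E$, and its critical points are nondegenerate.

\begin{lemma}\label{bounds}
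Assume {\rm(G1)}, and let $Q\subset\R^2$ be compact.
\begin{enumerate}
\item[(a)] No orbit on $M$ blows up in finite time while lying over $Q$.
\item[(b)] The orbit segments of duration one over $Q$ lie in a fixed compact subset of $M$.
\item[(c)] On a half-orbit over $Q$, the function $v$ changes sign infinitely often.
\end{enumerate}
\end{lemma}

\begin{proof}
All constants depend only on $L$, $E$ and $Q$. Since $h=E-p_uv$, condition (G1) gives $|p_u'|\le C(1+|p_u|)$. By \eqref{energy}, a bound on $p_uv$ bounds $w$, and hence $p_v$. This proves (a).

For (b), let $N=1+\min|p_u|$ on a segment parametrized by $[0,1]$. By Gronwall's inequality $|p_u|\le CN$ throughout. As $v$ is bounded, there are $x_1\in[0,\frac13]$ and $x_2\in[\frac23,1]$ at which $|w|\le C$. The maximum of $|v|$ on $[x_1,x_2]$ is attained at an endpoint or at a zero of $w$. There \eqref{energy} gives $N|v|\le C$. Hence $|p_uv|\le C$ on all of $[x_1,x_2]$, so $w$, $p_v$ and $L_v$ are bounded on this interval. Integrating $p_v'=L_v-p_u$ over it yields $N\le C$.

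If (c) fails, then $u$ is eventually monotone and converges. By (b) the half-orbit has a non-empty compact limit set. On this invariant set $u$ is constant, so it consists of rest points. This contradicts regularity.
\end{proof}

\subsection{Convex cells}
\begin{definition}
A {\em cell} is a set
\[
\Omega=\{(u,v):a<u<b,\ \beta_-(u)<v<\beta_+(u)\},
\]
where $[a,b]\subset I_E$ is compact and $\beta_\pm$ are continuous on $[a,b]$. We require $\beta_-<0<\beta_+$ on $(a,b)$, and also at $a$ or $b$ when that point is an endpoint of $I_E$. The cell is {\em convex} if every orbit segment over $\overline\Omega$ with both endpoints over $\Omega$ lies entirely over $\Omega$.
\end{definition}

\begin{theorem}\label{cellthm}
Assume {\rm(G1)}. If a convex cell contains a closed characteristic of order $p\ge2$, then it contains closed characteristics as in the conclusion of Theorem~\ref{main}.
\end{theorem}

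For the rest of this section assume (G1), and fix a convex cell $\Omega$. Put $M_\Omega=\pi^{-1}(\Omega)$. Let $T\subset M$ be the {\em trapped set}, consisting of the points whose forward or backward half-orbit lies over $\overline\Omega$. It is compact by Lemma~\ref{bounds}.

\begin{lemma}\label{segments}
Consider a sequence of orbit segments in $M_\Omega$ whose initial and final points converge in $M_\Omega$. Along a subsequence one of the following holds.
\begin{enumerate}
\item[(a)] The segments, with their durations, converge to an orbit segment in $M_\Omega$.
\item[(b)] Both limit points lie in $T$, and the number of maxima of $u$ on the segments tends to infinity.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that the durations converge to some $\tau\in[0,\infty]$. By continuous dependence and Lemma~\ref{bounds}(a), the orbit of the limiting initial point exists up to time $\tau$ and lies over $\overline\Omega$. If $\tau<\infty$, convexity gives (a). If $\tau=\infty$, this point lies in $T$, and by symmetry so does the limiting final point. The sign changes in Lemma~\ref{bounds}(c) persist under perturbation, which gives (b).
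\end{proof}

\subsection{The orbit plane}
The subset $\{v=0\}$ of $M_\Omega$ consists of two surfaces, $\Sigma_{\min}$ where $w>0$ and $\Sigma_{\max}$ where $w<0$. Both are transverse to the flow. On each, $(u,p_u)\in(a,b)\times\R$ are global coordinates and $\omega=dp_u\wedge du$. The two remaining pieces $\{\pm v>0\}$ have global coordinates $(u,v,p_v)$, with $p_v\in\R$ arbitrary, and are contractible. By van Kampen's theorem $\pi_1(M_\Omega)\cong\Z$, the isomorphism being the intersection number with $\Sigma_{\max}$.

The universal cover $\widetilde M_\Omega$ is therefore an infinite chain of pieces. These are separated by lifts of $\Sigma_{\min}$ and $\Sigma_{\max}$, all of which the flow crosses in the same direction. Let $\OO$ be the space of orbits of the local flow on $\widetilde M_\Omega$. The deck generator $D$ induces a homeomorphism $f$ of $\OO$.

\begin{proposition}\label{isplane}
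The space $\OO$ is homeomorphic to $\R^2$ and carries a continuous $f$-invariant area form. Orbits of $f$ of minimal period $n$ correspond bijectively to closed characteristics of order $n$ in $\Omega$. Lifts of points of $M_\Omega\setminus T$ represent escaping points of $f$.
\end{proposition}

\begin{proof}
If the endpoints of a sequence of segments converge in $\widetilde M_\Omega$, the segments cross boundedly many pieces. So Lemma~\ref{segments}(a) applies, and the limit points lie on one orbit. The orbit relation is thus closed. Since the quotient map is open, $\OO$ is Hausdorff and second countable.

Every point of $\widetilde M_\Omega$ has a small transversal meeting each orbit at most once. Otherwise there would be segments with both endpoints tending to that point and with durations bounded below. In the limit we would obtain a closed orbit in $\widetilde M_\Omega$. But every closed orbit in $M_\Omega$ has positive intersection number with $\Sigma_{\max}$.

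These transversals are charts for $\OO$, and $\omega$ descends to an invariant area form. Any loop in $\OO$ lifts, after reparametrization, to a loop in $\widetilde M_\Omega$ made of paths in transversals and of orbit segments. So $\OO$ is simply connected. It is not compact, because a lift of $\Sigma_{\max}$ embeds in it and has infinite area. Hence $\OO$ is a plane.

An orbit in $\widetilde M_\Omega$ is invariant under $D^n$, $n\ge1$, exactly when it projects to a closed orbit whose order divides $n$. This gives the correspondence.

Finally, let $U\subset\widetilde M_\Omega$ be a compact set that projects into $M_\Omega\setminus T$. If its image in $\OO$ does not escape, there are $z_k\in U$, times $x_k$ and integers $|n_k|\to\infty$ such that $z_k$ and $D^{n_k}\varphi^{x_k}(z_k)$ both converge. The projected segments cannot satisfy Lemma~\ref{segments}(b), so they converge along a subsequence. Then $\varphi^{x_k}(z_k)$ converges in $\widetilde M_\Omega$, contradicting $|n_k|\to\infty$.
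\end{proof}

\subsection{An escaping loop}
\begin{lemma}\label{loop}
The set $M_\Omega\setminus T$ contains a loop that generates $\pi_1(M_\Omega)$.
\end{lemma}

\begin{proof}
Suppose first that $a$ or $b$ is an endpoint of $I_E$, say $b$. For $b'<b$ close to $b$ consider the closed curve
\[
u=b',\qquad v^2+\int_0^w\sigma L_{ww}(b',v,\sigma)\,d\sigma=P(b'),\qquad
p_u=v+\int_0^1L_v(b',tv,0)\,dt .
\]
It satisfies \eqref{energy}, and it shrinks to $z_b$ as $b'\to b$. Since $\beta_\pm(b)\neq0$, it lies in $M_\Omega$, where it crosses $\Sigma_{\max}$ exactly once. By Lemma~\ref{endpoint} the vertex is not in the closed set $T$. Hence the curve misses $T$ for $b'$ close to $b$.

Now suppose $P(a)>0$ and $P(b)>0$. Choose $N$ with $|p_u|<N$ on $T$. A point with $u=b$, $v=0$ and $w>0$ is not in $T$. By compactness of $T$ there is therefore a $b'<b$ such that the whole line $\{u=b'\}$ in $\Sigma_{\min}$ misses $T$. So all points of $\Sigma_{\min}$ with $|p_u|\ge N$ lie in one path component of $\Sigma_{\min}\setminus T$. The same holds for $\Sigma_{\max}$, using a line near $u=a$.

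Fix $u\in(a,b)$ and $p_u=N'$, with $N'\ge N$ large. The function $L(u,v,0)+E-N'v$ is positive at $v=0$, and its first positive zero is $v_1=O(1/N')$. For $0\le v<v_1$, equation \eqref{energy} has two solutions $w$, and these merge at $v_1$. They form a path in $M_\Omega\setminus T$ from $\Sigma_{\min}$ to $\Sigma_{\max}$ through $\{v>0\}$. With $p_u=-N'$ we obtain a path back through $\{v<0\}$. Joining the endpoints within $\Sigma_{\min}\setminus T$ and $\Sigma_{\max}\setminus T$ gives the loop.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cellthm}]
Suitably oriented, the loop lifts to a path from a point $z$ to $Dz$. By Proposition~\ref{isplane} its image in $\OO$ is an escaping path, and Proposition~\ref{planar} applies.
\end{proof}

\section{Existence of convex cells}\label{cells}

\subsection{Short orbits minimize}
An {\em admissible curve} is a curve $(u,u_x)$ with $u\in H^2$ on a compact interval of any length. We recall the standard field argument.

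\begin{lemma}\label{field}
Let $z\in M$ have $(v,w)\ne(0,0)$. There are a neighborhood $U$ of $\pi(z)$ and a $t_0>0$ such that the following holds for all $z'\in M$ near $z$. Every subarc of $\pi\varphi^{[-t_0,t_0]}(z')$ lies in $U$ and has strictly smaller action $J_E$ than every other admissible curve in $U$ with the same initial and final points.
\end{lemma}

\begin{proof}
Prescribe linear Cauchy data for $H(u,v,\Phi_u,\Phi_v)=E$ on a line through $\pi(z')$ transverse to $(v,w)$. The method of characteristics gives a $C^2$ solution $\Phi$ such that the graph of $d\Phi$ contains the local orbit of $z'$. Its domain $U$ may be taken independent of $z'$, and so small that the $C^1$ field $(v,h_{p_v}(u,v,\Phi_v))$ is nearly constant. Along an admissible curve in $U$,
\[
L+E\ \ge\ \Phi_vw-h(u,v,\Phi_v)+E\ =\ \Phi_vw+\Phi_uv\ =\ \frac{d}{dx}\Phi .
\]
Equality holds almost everywhere only on integral curves of the field. Two points are joined by at most one such curve.
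\end{proof}

\subsection{An obstacle problem}
\begin{proposition}\label{exist}
If {\rm(G2)} holds, every compact subset of $(\operatorname{int}I_E)\times\R$ lies in a convex cell.
\end{proposition}

\begin{proof}
Enclose the compact set in a rectangle $(a_0,b_0)\times(-R,R)$, where $[a_0,b_0]\subset I_E$ contains all finite endpoints of $I_E$. A {\em competitor} is a pair of $H^2$ functions, $u_+$ nondecreasing on $[0,\tau_+]$ and $u_-$ nonincreasing on $[0,\tau_-]$, such that:
\begin{enumerate}
\item[(a)] they have a common range $[a,b]$, with $[a_0,b_0]\subset[a,b]\subset I_E$;
\item[(b)] $|u_\pm'|\ge R$ wherever $a_0<u_\pm<b_0$;
\item[(c)] at each end of its time interval, $|u'_\pm|=R$ if the value of $u_\pm$ is an endpoint of $I_E$, and $u'_\pm=0$ otherwise.
\end{enumerate}
By monotonicity and continuity, (b) extends to $a_0\le u_\pm\le b_0$. Smooth competitors exist. We minimize $J_E[u_+]+J_E[u_-]$.

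{\em Step 1: a minimizer exists.} Let $u=u_\pm$, $\tau=\tau_\pm$ and $r_*=4s/(s+2)\in[2,4)$. Then $\frac1s+\frac{r_*-2}{r_*}+\frac12=1$. Integration by parts and Young's inequality give
\[
\int|v|^{r_*}=\bigl[u|v|^{r_*-2}v\bigr]-(r_*-1)\int u|v|^{r_*-2}w
\le C_R+\frac12\int|v|^{r_*}+C\int(|u|^s+w^2),
\]
where (c) bounds the boundary term. Since $r<r_*$, condition (G2) yields
\[
J_E[u]\ge\int\Bigl(\frac c2(w^2+|u|^s)-C_1\Bigr)dx-C'_R ,
\]
with $C_1$ independent of the rectangle. We may therefore assume that $[a_0,b_0]$ was chosen so large that $\frac c2|u|^s\ge C_1+1$ on $I_E\setminus[a_0,b_0]$. The time spent in $[a_0,b_0]$ is at most $(b_0-a_0)/R$. Hence
\[
J_E[u]\ge\frac c2\int w^2\,dx+\tau-C_2 .
\]

Along a minimizing sequence $\tau$ and $\int w^2$ are bounded. So $v$ and $u$ are bounded, and $\tau$ is bounded away from zero. After rescaling time to $[0,1]$, a subsequence converges weakly in $H^2$ and strongly in $C^1$. The limit is a competitor. It is a minimizer, since convexity in $w$ makes $J_E$ lower semicontinuous.

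{\em Step 2: $u_\pm'$ has no interior zeros.} We treat $u=u_+$. On $[a,b]\setminus[a_0,b_0]$ we have $P\ge P_0>0$. So $u$ is constant on no interval, as deleting that interval would lower the action.

If $v$ had an interior zero, then for each small $\eps\in(0,R)$ there would be an interval $[x_1,x_2]$ with $v=\eps$ at its ends and $0\le v<\eps$ inside. Replace $u$ there by uniform motion at speed $\eps$. Put $k(u,v)=L(u,v,0)+E$ and $\Psi(u,v)=\int_\eps^vL_w(u,\sigma,0)\,d\sigma$. By convexity $L+E\ge k+\Psi_vw$, and $\int\Psi_vw=-\int\Psi_uv$ on $[x_1,x_2]$. The replacement thus lowers the action by at least
\[
\int_{x_1}^{x_2}\Bigl(k(u,v)-\frac v\eps k(u,\eps)-\Psi_uv\Bigr)dx
\ \ge\ \int_{x_1}^{x_2}(\eps-v)\Bigl(\frac{P_0}{2\eps}-C\Bigr)dx .
\]
This is positive for small $\eps$, a contradiction.

The curves $(u_\pm,u_\pm')$ are therefore graphs of continuous functions $\beta_\pm$. They define a cell $\Omega$ containing the rectangle.

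{\em Step 3: $\Omega$ is convex.} If not, there is a projected orbit $\sigma(x)=\pi\varphi^x(z)$ with $\sigma(0)\in\partial\Omega$ which lies in $\Omega$ for small $x<0$ and in $\overline\Omega$ for small $x>0$. By Lemma~\ref{endpoint}, $u(0)$ is not an endpoint of $I_E$. Hence $(v,w)\neq(0,0)$ at $z$, and Lemma~\ref{field} applies.

Fix a small $t>0$; then $v(t)\ne0$. The orbits lying over $\sigma(t)$ at time $t$ are parametrized by $\lambda=p_v(t)$. Denote their projections by $\sigma_\lambda$, with $\sigma_{\lambda_0}=\sigma$. By strict minimality, the map $(\lambda,x)\mapsto\sigma_\lambda(x)$ is injective for $\lambda$ near $\lambda_0$ and $|x|<t$. By invariance of domain it is open. So there are $\lambda$ arbitrarily close to $\lambda_0$ for which $\sigma_\lambda|_{[-t,t]}$ starts in $\Omega$, ends in $\overline\Omega$, and passes outside $\overline\Omega$. Let $\eta$ be a subarc with endpoints on $\partial\Omega$ and interior outside $\overline\Omega$.

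The minimizer runs from the initial point of $\eta$ to its final point along a short arc of $\partial\Omega$. If $v(0)\ne0$, this is because both curves are graphs over the $u$-axis, traversed in the same direction. If $v(0)=0$, say $\sigma(0)=(b,0)$, then $w(0)<0$. In that case $v$ decreases along $\eta$, so $\eta$ moves right above the $u$-axis and then left below it, as the minimizer does; either part may be absent.

For small $t$ this arc of $\partial\Omega$ lies in $U$. Replacing it by $\eta$ gives a competitor, since $\eta$ avoids the closed rectangle and stays over the interior of $I_E$. By Lemma~\ref{field} the action strictly decreases, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, case {\rm(i)}]
By Proposition~\ref{exist} the given closed characteristic lies in a convex cell. Apply Theorem~\ref{cellthm}. The fraction $1/n$ gives each order $n>p$. The number of reduced fractions in $(0,1/p)$ with denominator at most $N$ is asymptotic to $3N^2/(\pi^2p)$.
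\end{proof}

\section{Twist systems}\label{twist}

The definition of a twist system includes no growth condition, so here we build the orbit plane directly from the minimizing laps.

\subsection{The recurrence relation}
We recall the following from \cite{VV} and \cite[\S8.2, \S9.1--\S9.3]{GVV}. The action $S(u_0,u_1)$ of the minimizing lap is $C^1$ on $I_E\times I_E$ off the diagonal. The values of $p_u$ at the two ends of the lap are $-\partial_1S$ and $\partial_2S$. Closed characteristics of order $n$ correspond to sequences of minimal period $2n$ with $(-1)^i(u_{i+1}-u_i)>0$ and
\[
\RR(u_{i-1},u_i,u_{i+1}):=\partial_2S(u_{i-1},u_i)+\partial_1S(u_i,u_{i+1})=0 .
\]
\begin{enumerate}
\item[{\bf(S1)}] On each side of the diagonal, $\partial_1S(y,t)$ and $\partial_2S(t,y)$ increase strictly with $t$. In the interior, $S$ is $C^2$ and $\partial_1\partial_2S>0$.
\item[{\bf(S2)}] As $y$ and $t$ tend to a common interior point of $I_E$, both $\partial_1S(y,t)$ and $\partial_2S(t,y)$ tend to $\operatorname{sign}(y-t)\cdot\infty$.\footnote{Both variables may move, since laps issuing from a compact subset of $\{v=0,\ w\neq0\}$ cannot be arbitrarily short.}
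\item[{\bf(S3)}] If $b=\max I_E$ exists, then $\RR(b-\eps,b,b-\eps)$ and $\RR(b,b-\eps,b)$ are negative for small $\eps>0$. If $a=\min I_E$ exists, then $\RR(a+\eps,a,a+\eps)$ and $\RR(a,a+\eps,a)$ are positive. At unbounded ends, dissipativity provides arbitrarily remote points, again called $a$ and $b$, with $\RR(a,b,a)>0$ if $I_E$ is unbounded above and $\RR(b,a,b)<0$ if it is unbounded below.
\end{enumerate}

Let $I_0=(a,b-\eps)$ if $b=\max I_E$, and $I_0=(a,b)$ otherwise. Let $I_1=(a+\eps,b)$ if $a=\min I_E$, and $I_1=(a,b)$ otherwise. Put $I_{i+2}=I_i$. We arrange that both intervals contain the range of the given closed characteristic.

\begin{lemma}\label{triples}
Let $(u_{i-1},u_i,u_{i+1})$ be a limit of zeros of $\RR$ in $I_{i-1}\times I_i\times I_{i+1}$ that satisfy the above sign condition. Then $u_i\ne u_{i\pm1}$ and $u_i\in I_i$.
\end{lemma}

\begin{proof}
Neighbors can coalesce only in $\overline I_0\cap\overline I_1\subset\operatorname{int}I_E$. By (S2) one term of $\RR$ would then diverge, while the other would stay bounded or diverge with the same sign. So $u_i\neq u_{i\pm1}$, and the limit is a zero of $\RR$. In particular a minimum cannot equal $b$, nor a maximum $a$. For each remaining boundary point of $I_i$, (S1) and the corresponding inequality in (S3) give $\RR\ne0$.
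\end{proof}

\subsection{Proof of Theorem~\ref{main}, case (ii)}
Take disjoint sheets $\Sigma_i=I_i\times\R$, $i\in\Z$. Form $\OO$ by identifying
\[
\bigl(y,-\partial_1S(y,t)\bigr)\in\Sigma_i\quad\text{with}\quad\bigl(t,\partial_2S(y,t)\bigr)\in\Sigma_{i+1}
\]
for all $(y,t)\in I_i\times I_{i+1}$ with $(-1)^i(t-y)>0$. By (S1), each identification is a diffeomorphism between non-empty connected open sets, and it preserves $dp_u\wedge du$.

The equivalence relation is closed. For adjacent sheets this follows from (S2), and for more distant sheets from Lemma~\ref{triples}. So $\OO$ is a Hausdorff surface. It is simply connected by van Kampen's theorem and has infinite area, so it is a plane. The shift $f:\Sigma_i\to\Sigma_{i+2}$ preserves the area form. Its orbits of minimal period $n$ are the closed characteristics of order $n$ with minima in $I_0$ and maxima in $I_1$.

It remains to find an escaping path. Let $(e_0,e_1)$ be $(b-\eps,b)$ if $I_E$ is bounded above, $(a,a+\eps)$ if it is bounded only below, and $(a,b)$ if $I_E=\R$. Put $e_{i+2}=e_i$. By (S3), $\RR(e_{i+1},e_i,e_{i+1})$ has the sign of $t-e_{i+1}$ for $t\in I_{i+1}$. If also $(-1)^i(t-e_i)>0$, then by (S1) the four numbers
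\begin{equation}\label{four}
-\partial_1S(e_i,t),\quad-\partial_1S(e_i,e_{i+1}),\quad\partial_2S(e_{i+1},e_i),\quad\partial_2S(t,e_i)
\end{equation}
are in strictly monotone order. Let $\ell_i\subset\{e_i\}\times\R$ be the closed segment between the middle two.

No point of $\Sigma_i$ close to $\ell_i$ is equivalent to a point of $\Sigma_{i\pm2}$. Otherwise, by Lemma~\ref{triples}, some point of $\ell_i$ would be an end of a lap whose other end lies in $I_{i+1}$, contrary to \eqref{four}. Since a compact subset of $\OO$ is covered by finitely many sheets, all points of $\Sigma_i$ close to $\ell_i$ escape.

Choose $(u_0,u_1)\in I_0\times I_1$ close to $(e_0,e_1)$. In $\Sigma_1$, join the end of the lap $u_0\to u_1$ to the start of the lap $u_1\to u_0$ by a vertical segment. In $\Sigma_2$, join the end of the latter lap to the start of the former in the same way. These segments are close to $\ell_1$ and $\ell_2$, and together they form an escaping path. Proposition~\ref{planar} completes the proof.\qed

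\section{Systems with two closed characteristics}\label{examples}

\subsection{A resonant model}
Let $L_0=\frac12w^2-\frac52v^2+2u^2$, with Legendre transform $h_0$ and Hamiltonian $H_0$, and take $E=6$. The solutions are $u=\re(Ae^{ix}+Be^{2ix})$. We use $z=(A,B)\in\C^2$ as linear coordinates on phase space. Then
\[
\varphi_0^x(A,B)=(e^{ix}A,e^{2ix}B),\qquad H_0=6|B|^2-\tfrac32|A|^2 ,
\]
and the energy manifold is $M_0=\{|B|^2=1+|A|^2/4\}$. We write $\langle Y\rangle$ for the average of a function $Y$ under $\varphi_0$. The function $\xi=A^2\bar B$ is invariant.

We work in the invariant region $\frac12<|B|^2/(1+|A|^2/4)<2$. A function there has {\em weight} $k$ if its derivatives of order $j\le2$ are $O(|z|^{k-j})$. Choose a smooth $\psi>0$, equal to $1$ on $[0,10^3]$ and to a multiple of $t^{-4/3}$ for large $t$, with $|t\psi'|\le\frac43\psi$. Set
\[
q(\xi)=\xi^2-2(1+i)\xi,\qquad V=\re q(\xi),\qquad g=\psi(|\xi|)\im q(\xi).
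\]
Then $V$ has weight $6$ and $g$ has weight $2$.

The sets $\Gamma_1=\{\xi=0\}$ and $\Gamma_2=\{\xi=1+i\}$ in $M_0$ are closed orbits. On both, $V=0$, $|z|<2$ and $|u|<3$. The first is $u=\cos2x$, of order one. On the second, $v$ is a trigonometric polynomial of degree two whose second harmonic dominates. It thus has four simple zeros per period $2\pi$, and $\Gamma_2$ has order two. Let $d=\min\{1,\operatorname{dist}(z,\Gamma_1\cup\Gamma_2)\}$, which is invariant under $\varphi_0$.

On the section $\Pi=M_0\cap\{B\in\R_{>0}\}$, the form $\omega$ is a constant multiple of the area form in $A$, and the return map is $A\mapsto-A$. Here $\xi=\zeta^2$ in the global coordinate $\zeta=A(1+|A|^2/4)^{1/4}$. So $g|_\Pi$ has nondegenerate saddles at the three points of $\Pi\cap(\Gamma_1\cup\Gamma_2)$.

On $\Pi$ the Poisson bracket $\{V,g\}$ is a non-zero constant times the Jacobian of $(V,g)$ with respect to $A$. The Jacobian with respect to $\xi$ equals $|q'|^2$ for $|\xi|\le10^3$. Elsewhere it is at least $\psi|q'|\bigl(|q'|-\frac43|q|/|\xi|\bigr)\ge\frac14\psi|q'|^2$. The Jacobian of $A\mapsto\xi$ is comparable to $|A|^2(1+|A|^2)$. Therefore
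\begin{equation}\label{bracket}
|\{V,g\}|\ge c\,d^2|z|^6\quad\text{on }M_0 .
\end{equation}

\begin{lemma}\label{average}
Let $5\le\rho\le\infty$. Let $G(u,v,p_v)$ be smooth with bounded second derivatives, and suppose $\langle G\rangle=g$ on $M_0\cap\{|z|<2\rho\}$. For small $\eps>0$, the Hamiltonian $H_0+\eps G$ has exactly two bounded orbits of energy $6$ in $\{|z|\le\rho\}$. They are hyperbolic closed orbits near $\Gamma_1$ and $\Gamma_2$, of orders one and two.
\end{lemma}

\begin{proof}
Each point of the perturbed energy manifold is within $O(\eps|z|)$ of $M_0$. Put
\[
V_1=\frac1{2\pi}\int_0^{2\pi}x\,\{V,G\}\circ\varphi_0^x\,dx,\qquad V_\eps=V-\eps V_1 .
\]
Then $\{V_1,H_0\}=\{V,G\}-\{V,\langle G\rangle\}$. Along the perturbed flow this gives
\[
V_\eps'=\eps\{V,\langle G\rangle\}-\eps^2\{V_1,G\}.
\]
The gradients of $V_1$ and of $\{V,\langle G\rangle\}$ are $O(|z|^5)$. So \eqref{bracket} implies, for $|z|\le\rho$,
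\begin{equation}\label{lyap}
|V_\eps'|\ge\eps\,(c\,d^2-C\eps)\,|z|^6 .
\end{equation}

On the closure of a bounded orbit, the extrema of $V_\eps$ occur where $V_\eps'=0$, hence where $d=O(\sqrt\eps)$. Thus $V_\eps=O(\sqrt\eps)$ along the whole orbit. Fix $d_0\in(0,1)$. Where $d<1$, the function $d$ changes at rate $O(\eps)$. An orbit with a point in $\{d\ge d_0\}$ therefore stays in $\{d\ge d_0/2\}$ for a time at least $cd_0/\eps$. By \eqref{lyap}, $V_\eps$ changes during this time by an amount bounded below independently of $\eps$. So for small $\eps$ the bounded orbits in question lie in $\{d<d_0\}$.

By first order averaging, the second iterate of the return map to $\{B\in\R_{>0}\}$ is $A\mapsto A+\eps X(A)+O(\eps^2)$, locally in $C^1$. Here $X$ is a non-zero multiple of the Hamiltonian vector field of $g|_\Pi$. The implicit function theorem gives a hyperbolic fixed point near each of the three saddles.

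In coordinates diagonalizing the linearization of $X$ at a saddle, let $y$ be the difference of two full orbits of this map that stay in a small fixed disc around it. The bounded quantity $y_1^2-y_2^2$, with $y_1$ the unstable component, increases by at least $c\eps|y|^2$ at each step. So $y$ tends to zero in both time directions, and then monotonicity forces $y=0$. Taking $d_0$ small, we conclude that the three fixed points account for all bounded orbits. The return map fixes one and exchanges the other two. The resulting closed orbits have the orders of $\Gamma_1$ and $\Gamma_2$, since simple zeros of $v$ persist.
\end{proof}

\subsection{Proof of Theorem~\ref{border}}
Let $\chi=\chi_0(v^2/|z|^2)$, where $\chi_0\ge0$ is smooth, vanishes near $0$ and equals $1$ on $[\frac14,\infty)$. Since $\langle v^2\rangle\ge\frac12|z|^2$, the homogeneous function $\langle\chi\rangle$ is bounded away from zero. So $G_0=g\chi/\langle\chi\rangle$ has weight $2$ and average $g$.

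Define $G(u,v,p_v)$ for $v\ne0$ by substituting $p_u=(6-h_0)/v$ into $G_0$, and put $G=0$ for $v=0$. Then $G=G_0$ on $M_0$. On the support of $G_0|_{M_0}$ we have $|v|\ge c|z|\ge c$. There the substituted function has bounded gradient and second derivatives $O(1/|z|)$. Hence $G$ is smooth, vanishes for small $|v|$, and has bounded second derivatives.

For small $\eps$ the function $h=h_0+\eps G$ satisfies $\frac12\le h_{p_vp_v}\le2$. Its Legendre transform $L$ is smooth, with $L_{ww}\ge\frac12$. It satisfies (G1), because $L_u=-h_u$ grows at most linearly. Moreover $P(u)=2u^2+6$, and
\[
L\ge w^2-h(u,v,w)=L_0-\eps G(u,v,w)\ge\tfrac14(w^2+u^2)-3(1+v^2).
\]
Lemma~\ref{average} with $\rho=\infty$ completes the proof.\qed

\subsection{Proof of Theorem~\ref{wild}}
We first place the resonant model in a system with compact $\U$. By Theorem~\ref{main} this creates infinitely many closed characteristics. We then cut the unwanted ones along slits in the $(u,v)$-plane, and send the slits to infinity.

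{\em Step 1: a system with compact $\U$.} Expanding in $A$, $B$ and their conjugates gives
\[
\langle u^3\rangle=\tfrac34\re\xi,\qquad\langle v^3\rangle=-\tfrac32\im\xi,\qquad\langle uv^5\rangle=-\tfrac{15}{16}\im\xi^2 .
\]
So $-\frac{16}{15}uv^5-\frac83u^3+\frac43v^3$ has average $\im q(\xi)$. Let $G(u,v)$ be smooth and compactly supported, and equal to this polynomial on the projection of $\{|z|\le10\}$. Then Lemma~\ref{average} applies with $\rho=5$.

Over time $2\pi$ the flow of $H_0+\eps G$ stays uniformly within $O(\eps)$ of $\varphi_0$, and $\langle u^2\rangle=\frac12|z|^2$. So for small $\eps$, a full orbit with $|u|\le3$ has $|z|\le5$. Fix such an $\eps$. The only full orbits of energy $6$ with $|u|\le3$ are then two hyperbolic closed orbits $\Gamma_1'$ and $\Gamma_2'$, and these lie in $\{|u|<3\}$.

Put $k(u,v)=6-\frac52v^2+F(u)-\eps G(u,v)$. Here $F$ is smooth, $F''$ is bounded, and $F=2u^2$ on $[-3,3]$. We choose $F$ so that $\{k(u,0)\ge0\}=[-4,4]$, with simple zeros at $\pm4$ and no others. Let
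\[
H_1=p_uv+\tfrac12p_v^2-k+6,
\]
and let $\Lambda$ be the union of the full orbits of $H_1$ with energy $6$ and $|u|\le4$.

There is a constant $C_0$ such that on $\Lambda$
\begin{equation}\label{speed}
p_v=0\quad\Longrightarrow\quad|v|\le C_0 .
\end{equation}
Indeed, if $p_v=0$ and $|v|=v_0\ge2$, then $|p_u|=|k|/v_0\le Cv_0$. The vector field has linear growth, so $|v|\ge v_0/2$ for a time independent of $v_0$. Since $|u|\le4$, this bounds $v_0$. Note that the argument uses the equations only where $|v|\ge1$.

As $u$ is bounded, any value $|v|>C_0$ on $\Lambda$ would produce a local maximum of $|v|$ above $C_0$, contrary to \eqref{speed}. So $\Lambda$ is compact by Lemma~\ref{bounds}(b).

{\em Step 2: slits.} An orbit through a point of the compact set $\Lambda\cap\{|u|\ge3\}$ is neither $\Gamma'_1$ nor $\Gamma'_2$, so it reaches $\{|u|>3\}$. It therefore crosses some line $u=c$, $|c|>3$, with $v\neq0$. This is an open condition. By compactness there are $\eta\in(0,\frac12)$ and finitely many distinct $c_j$, with $|c_j|>3$, such that every such orbit crosses
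\[
Z=\bigcup_j\{(c_j,v):|v|\ge\eta\}
\]
at a point with $|v|>\eta$.

{\em Step 3: degeneration at the tips.} Choose smooth $\kappa_0,\kappa_1:\R\to[0,1]$ as follows. The function $\kappa_0$ is supported in $[-1,1]$ and equals $1$ exactly at $0$. The function $\kappa_1$ is supported in $\{\eta/2\le|v|\le2\eta\}$ and equals $1$ exactly at $\pm\eta$. For small $\mu>0$ set
\[
\theta=1-\kappa_1(v)\sum_j\kappa_0\Bigl(\frac{u-c_j}\mu\Bigr),\qquad
H^\mu=p_uv+\theta\,\bigl(\tfrac12p_v^2-k\bigr)+6 .
\]
Then $\theta\ge0$ vanishes exactly at the tips $(c_j,\pm\eta)$, and $\theta=1$ for $|u|\le3$. We claim that for small $\mu$ the only closed orbits of $H^\mu$ of energy $6$ that avoid $Z$ are $\Gamma'_1$ and $\Gamma'_2$.

The energy manifolds of $H^\mu$ and $H_1$ agree near $v=0$. Where $v\neq0$ we identify them through the coordinates $(u,v,p_v)$. In these coordinates the vector field of $H^\mu$ involves only $\theta$ and $\theta_v$, so it is locally bounded uniformly in $\mu$. It differs from that of $H_1$ only where $|u-c_j|\le\mu$ and $|v|\ge\eta/2$. Since $u'=v$, an orbit in a given compact set spends time $O(\mu)$ there per unit time. By Gronwall's inequality, the flows converge to that of $H_1$ as $\mu\to0$, uniformly on compact sets of times and initial points.

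Every closed orbit of $H^\mu$ has $|u|\le4$, because $k(u,0)\ge0$ at its extrema. If it avoids both $Z$ and $\{\theta<1\}$, it belongs to $\Lambda$. By Step 2 it then lies in $\{|u|<3\}$, and it is $\Gamma'_1$ or $\Gamma'_2$.

So if the claim fails along a sequence $\mu\to0$, there are closed orbits that avoid $Z$ and have a monotone lap meeting $\{\theta<1\}$. Let $z_\mu$ be a point of this lap where $|v|$ is largest. There $\theta p_v=v'=0$ and $\theta>0$, so $p_v=0$. The proof of \eqref{speed} gives $\eta/2\le|v|\le C_0$ at $z_\mu$. A subsequence therefore converges to a point $z\in\Lambda$.

By Lemma~\ref{bounds}(c), $v$ changes sign along the orbit of $z$ in both time directions. So the laps have bounded duration, and the orbit of $z$ reaches $\{|u|\ge3\}$. By Step 2 it crosses $Z$ transversally, away from the tips. The same is then true of the orbit of $z_\mu$ for small $\mu$. This contradiction proves the claim. Fix such a $\mu$.

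{\em Step 4: sending the slits to infinity.} On $\R^2\setminus Z$ define
\[
\hat v(u,v)=\operatorname{sign}(v)\,\Bigl|\frac32\int_0^v\sqrt{|\sigma|/\theta(u,\sigma)}\,d\sigma\Bigr|^{2/3}.
\]
This function is smooth, equals $v$ for $|v|\le\eta/2$, and satisfies $\theta\,\hat v\,\hat v_v^2=v$. Since $\theta(c_j,\sigma)\le C(|\sigma|-\eta)^2$, the integral diverges at the tips. Hence $(u,v)\mapsto(u,\hat v)$ is a diffeomorphism from $\R^2\setminus Z$ onto $\R^2$.

Its cotangent lift is given by $p_u=\hat p_u+\hat v_u\hat p_v$ and $p_v=\hat v_v\hat p_v$. Regard $m=\hat v\hat v_u$ and $\hat k=\theta k\hat v/v$ as smooth functions of $(u,\hat v)\in\R^2$. Then
\[
\frac{\hat v}{v}\,(H^\mu-6)=\hat p_u\hat v+m\hat p_v+\tfrac12\hat p_v^2-\hat k .
\]
The factor $\hat v/v$ is smooth and positive, so it only reparametrizes the orbits of energy $6$. The right hand side is $\hat H-6$, where $\hat H$ is the Hamiltonian of $\frac12(w-m)^2+\hat k-6$. Adding the total derivative of $\Psi(u,\hat v)=\int_0^{\hat v}m(u,\sigma)\,d\sigma$ changes neither the Euler--Lagrange equation nor the energy. It turns this Lagrangian into
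\[
L=\tfrac12w^2+K(u,\hat v),\qquad K=\tfrac12m^2+\Psi_u\hat v+\hat k-6 .
\]
Here $P(u)=k(u,0)$, so $E=6$ is regular and $\U=[-4,4]$. The closed characteristics of $L$ correspond to the closed orbits of $H^\mu$ that avoid $Z$. By Step 3 these are $\Gamma'_1$ and $\Gamma'_2$, near which the flow is unchanged.\qed

\section{Postlude}\label{postlude}

We end with some questions that our arguments leave open.

\smallskip
\noindent{\em 1. Several interval components.}
Like \cite[Theorem 1]{GVV}, Theorem~\ref{main} concerns a closed characteristic within one interval component. For orbits that cross a gap of $\U$, the number of maxima is not a homotopy invariant, and the space of orbits need not be Hausdorff. Does a non-simple closed characteristic of this kind force infinitely many?

\smallskip
\noindent{\em 2. Other forcing configurations.}
The paper \cite{GVV} also obtains forcing from pairs of simple closed characteristics and from rest points on singular energy levels. We have not treated these. Two simple closed characteristics give two fixed points in the orbit plane, so the first case should reduce to computing a linking number relative to the escaping loop.

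\smallskip
\noindent{\em 3. The growth conditions.}
Theorem~\ref{wild} shows that (G2) cannot be omitted, and Theorem~\ref{border} that its strict inequality is needed at $s=2$. We do not know whether (G1) can be omitted, or what the weakest sufficient lower bound is for compact $I_E$.

\smallskip
\noindent{\em 4. Realization.}
Under the hypotheses of Theorem~\ref{main}, the set of orders is either contained in $\{1\}$ or equal to $\{1\}\cup\{p,p+1,\dots\}$ for some $p\ge2$. Does every $p$ occur?

\begin{thebibliography}{99}

\bibitem{AKV} R. Adams, W.D. Kalies and R.C.A.M. Vandervorst, {\em On the dynamics of second-order Lagrangian systems}, Electron. J. Differential Equations {\bf 2017}, No. 101, 1--20.

\bibitem{BKV} J.B. van den Berg, M. Kram\'ar and R.C. Vandervorst, {\em Oscillatory solutions of fourth order conservative systems via the Conley index}, J. Differential Equations {\bf 252} (2012), 6061--6098.

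\bibitem{VV} J.B. van den Berg and R.C. Vandervorst, {\em Second order Lagrangian twist systems: simple closed characteristics}, Trans. Amer. Math. Soc. {\bf 354} (2002), 1393--1420.

\bibitem{DH} J.J. Duistermaat and L. H\"ormander, {\em Fourier integral operators II}, Acta Math. {\bf 128} (1972), 183--269.

\bibitem{Fr} J. Franks, {\em Generalizations of the Poincar\'e--Birkhoff theorem}, Ann. of Math. {\bf 128} (1988), 139--151.

\bibitem{GVV} R.W. Ghrist, J.B. van den Berg and R.C. Vandervorst, {\em Morse theory on spaces of braids and Lagrangian dynamics}, Invent. Math. {\bf 152} (2003), 369--432; arXiv:math/0105082.

\bibitem{KV} W.D. Kalies and R.C.A.M. Vandervorst, {\em Closed characteristics of second-order Lagrangians}, Proc. Roy. Soc. Edinburgh Sect. A {\bf 134} (2004), 143--158.

\bibitem{LC05} P. Le Calvez, {\em Une version feuillet\'ee \'equivariante du th\'eor\`eme de translation de Brouwer}, Publ. Math. Inst. Hautes \'Etudes Sci. {\bf 102} (2005), 1--98.

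\bibitem{LC08} P. Le Calvez, {\em Pourquoi les points p\'eriodiques des hom\'eomorphismes du plan tournent-ils autour de certains points fixes?}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) {\bf 41} (2008), 141--176.

\bibitem{Wa} J. Wang, {\em A generalization of the line translation theorem}, Trans. Amer. Math. Soc. {\bf 366} (2014), 5903--5923; arXiv:1104.5185.

\end{thebibliography}
\end{document}
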